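# Global existence and modified scattering for a wave–Klein–Gordon system outside of obstacles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Our aim is to show that the wave–Klein–Gordon model of the Einstein equations with a massive scalar field has global small solutions outside an obstacle in $\mathbb R^3$, and to describe these solutions at timelike infinity. The obstacle need not be convex or star-shaped, and it may trap rays.

Let $\mathcal K\subset\mathbb R^3$ be compact, with smooth boundary and connected complement $\Omega$. For notational convenience we take $\mathcal K\subset\{|x|<1\}$. For a larger obstacle one only enlarges the fixed radii that occur below. With $\square=\partial_t^2-\Delta$, the system is

$$
\begin{cases}
\square u=F(v),\qquad (\square+1)v=u\,Qv, & (t,x)\in[t_0,\infty)\times\Omega,\\
u=v=0, & x\in\partial\Omega,\\
(u,\partial_tu,v,\partial_tv)|_{t=t_0}=\mathbf f .
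\end{cases}\tag{1.1}
$$

Here

$$
F(v)=A^{\alpha\beta}\partial_\alpha v\,\partial_\beta v+A_0v^2,\qquad Q=B^{\alpha\beta}\partial_\alpha\partial_\beta+B_0,\tag{1.2}
$$

with arbitrary real constant coefficients, and $B^{\alpha\beta}=B^{\beta\alpha}$. We fix $t_0\ge100$ and consider smooth data that vanish for $|x|\ge t_0-1$. Since the system is autonomous, this covers all compactly supported data.

For small data, the equations determine formal Taylor series for $u$ and $v$ at $t=t_0$. The data are called *compatible* if all coefficients of these series vanish on $\partial\Omega$. This is automatic if $\mathbf f$ vanishes near $\mathcal K$.

Our only geometric hypothesis concerns the Dirichlet resolvent $R(\lambda)=(-\Delta_D-\lambda^2)^{-1}$. We assume that for each $\phi\in C_0^\infty(\mathbb R^3)$ there are $C$ and $m$ with

$$
\|\phi R(\lambda)\phi\|_{L^2\to L^2}\le C(1+|\lambda|)^m,\qquad \operatorname{Im}\lambda>0.\tag{1.3}
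$$

This holds for every nontrapping obstacle [19], [23]. It also holds for Ikawa's trapping unions of strictly convex bodies [6], [7].

**Theorem 1.1.** *Assume (1.3) and fix an integer $k\ge5$. There are $N$, $C$ and $\varepsilon_0>0$ with the following property. If $\mathbf f$ is compatible and $\varepsilon=\|\mathbf f\|_{H^{3N}(\Omega)}\le\varepsilon_0$, then (1.1) has a global solution of class $C^k$. It is unique among $C^2$ solutions, and*

$$
|\partial^\alpha u|\le C\varepsilon\,t^{-1},\qquad|\partial^\alpha v|\le C\varepsilon\,t^{-3/2},\qquad|\alpha|\le k.\tag{1.4}
$$

To describe the asymptotics, extend $u$ and $v$ by zero to $\mathcal K$. For $y\in\mathbb R^3$ put

$$Y=(\langle y\rangle,y),\qquad (Y_\alpha)=(\langle y\rangle,-y),\qquad b(y)=B^{\alpha\beta}Y_\alpha Y_\beta,$$

where $\langle y\rangle=(1+|y|^2)^{1/2}$, and define

$$
\Theta(s,y)=s+\tfrac12\big(b(y)-B_0\big)\int_{t_0}^su(\sigma Y)\,d\sigma .\tag{1.5}
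$$

**Theorem 1.2.** *For this solution there is a complex-valued $V\in L^\infty(\mathbb R^3)$ with $|V|\le C\varepsilon$ such that, for every $R$,*

$$
\big\|(s\langle y\rangle)^{3/2}v(sY)-\operatorname{Im}\big(V(y)e^{i\Theta(s,y)}\big)\big\|_{L^2(|y|\le R)}\le C_R\,\varepsilon s^{-9/10}.\tag{1.6}
$$

*If $v\not\equiv0$, then $V\ne0$. If in addition $F(v)=v^2+(\partial_tv)^2$, then for each $y\neq0$ the integral in (1.5) is at least $c(y)\log s$ for large $s$, with $c(y)>0$.*

Thus the rate for $v$ in (1.4) is optimal, and in general the phase correction is unbounded.

In Minkowski space, quadratic Klein–Gordon equations were treated by Klainerman [15] and Shatah [21]. Coupled systems with short-range interactions were treated by Georgiev [3] and Katayama [9]. The system (1.1) is harder because $u$ occurs undifferentiated and decays only like $t^{-1}$, so that it acts on $v$ as a long-range metric perturbation. It was introduced by LeFloch and Ma [16] and by Wang (see [8]), who proved global existence for compactly supported data. Ionescu and Pausader [8] removed the support assumption and proved modified scattering. Chen and Lindblad [1] found the asymptotics in physical space.

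All of these results on (1.1) commute the equations with Lorentz boosts, which do not preserve a boundary condition. For massless equations there is an extensive exterior theory that avoids boosts; see Shibata and Tsutsumi [22], Keel, Smith and Sogge [13], [14], Metcalfe and Sogge [20], and Katayama and Kubo [10]. It relies on the conformal map, the scaling field, or pointwise estimates special to the wave equation, and these are not available for a massive field. We know of no earlier global existence theorem for (1.1) in an exterior domain, even outside a ball. We have not tried to make $N$ small, and we do not treat data with noncompact support.

Our main device is to commute with the single second-order operator

$$
\Lambda=L_1^2+L_2^2+L_3^2,\qquad L_j=t\partial_j+x_j\partial_t .
$$

An individual term $L_j^2v$ has boundary values of size $t^2|\partial^2v|$. In the sum, the part of order $t^2$ is $t^2\Delta v$, and the equation forces this to vanish on $\partial\Omega$. So $\Lambda v$ has boundary values of size $t\cdot t^{-3/2}$. This fails to be square integrable in time only by a logarithm, and local smoothing can absorb it. On the other hand, $\Lambda$ is elliptic on hyperboloids and is strong enough to give pointwise decay.

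Several ingredients come from earlier work.

* Hyperboloids and integration along rays are from [15], [16].
* Splitting a wave by cutoffs into a free part and a part governed by local energy decay is as in [22], [13].
* Morawetz's conformal energy on hyperboloids is due to Ma and Huang [18] and Wong [25]. It was applied to (1.1) in [1], [17].
* We also use Kato smoothing [11] and a resolvent identity of Vodev [24].
* Scalar substitutes for Galilean boosts appear for Schrödinger equations with a potential in [2]. Deriving sharp decay from a slowly growing weighted norm follows [4].

Section 2 states two linear estimates that imply Theorem 1.1, and collects some calculus on hyperboloids. Section 3 draws the consequences of (1.3). The estimate for $u$ is proved in Section 4, and the estimate for $v$ in Sections 5 and 6. The last two sections prove the theorems.

## 2. Hyperboloids and the main estimates

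Write $r=|x|$ and $s=(t^2-r^2)^{1/2}$. Until Section 7, all functions are smooth and supported in

$$\mathcal C=\{t\ge t_0,\ r\le t-1\}.$$

In this set $s\le t\le s^2$, and the part where $s\le t_0$ is compact.

For $s\ge t_0$ we parametrize the hyperboloid $H_s=\{t=(s^2+r^2)^{1/2}\}$ by $x$, and $\|\cdot\|_{p,s}$ denotes the $L^p(dx)$ norm on it. In the coordinates $(s,x)$ we have $dx\,dt=(s/t)\,dx\,ds$. The coordinate fields are $\partial_s=(s/t)\partial_t$ and $\bar\partial_j=t^{-1}L_j$. With $\bar\Delta=\sum\bar\partial_j^2$,

$$
\Lambda=t^2\Delta+2t\,x\cdot\nabla\partial_t+r^2\partial_t^2+3t\partial_t+x\cdot\nabla=t^2\bar\Delta+x\cdot\bar\partial,\tag{2.1}
$$

$$
\square=\partial_s^2+2s^{-1}x\cdot\bar\partial\,\partial_s+3s^{-1}\partial_s-\bar\Delta.\tag{2.2}
$$

The $L_j$ commute with $\square$, and $[L_j,\partial_\alpha]$ is a constant vector field. We write $|\partial^{\le j}f|$ for the sum of the absolute values of all space-time derivatives of order at most $j$. We also set

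$$
J_T=[T,T+1]\times\Omega,\qquad\omega=\min(\langle r\rangle,s^{1/2}),\qquad\delta=10^{-4}.
$$

The integer $k_0\geq k$ depends only on $k$ and $\mathcal K$, and is fixed in Section 4. We then take $N$ large. **The letter $\eta$ denotes a positive exponent, changing from line to line, that tends to $0$ as $N\to\infty$.** Implicit constants may depend on $N$, but not on $\varepsilon$ or on the parameters $M,\mu$ below.

Let $\mathcal V(M)$ be the set of $v$ vanishing on $\partial\Omega$ such that, for all $s,T\ge t_0$,

$$
|\partial^{\le k_0}v|\le Mt^{-3/2},\qquad\|v\|_{H^{N+1}(J_T)}\le MT^{1/4},\tag{2.3}
$$

$$
\|Lv\|_{2,s}\le Ms^\delta,\qquad\|\Lambda v\|_{2,s}\le Ms^{20\delta}.\tag{2.4}
$$

Let $\mathcal U(\mu)$ be the set of $u$ vanishing on $\partial\Omega$ such that

$$
|\partial^{\le k}u|\le\mu t^{-1},\qquad\|\partial u\|_{H^N(J_T)}\le\mu,\tag{2.5}
$$

$$
\|(s/t)Lu\|_{2,s}+s\|(s/t)^2\partial u\|_{2,s}\le\mu s^{1/2},\tag{2.6}
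$$

$$
s^{-1/2}\|1_{r\ge6}\,(s/t)\Lambda u\|_{2,s}+\|\omega Lu\|_{6,s}\le\mu s^{2\delta}.\tag{2.7}
$$

Call $u$ or $v$ *admissible* if its Taylor series at $t=t_0$ is the formal one determined by (1.1). The coefficients of order at most $N+1$ in these series are $O(\varepsilon)$ in $H^{N+1}(\Omega)$.

We use the following standard fact [5, Theorem 24.1.1]. For a second-order strictly hyperbolic operator with smooth coefficients, timelike boundary and spacelike time slices, the Dirichlet problem has a unique smooth solution whenever the data and forcing term are smooth and compatible to infinite order. It follows that the two linear problems below have global, smooth, admissible solutions. By finite propagation speed, these are supported in $\mathcal C$.

**Theorem 2.1.** *Let $v\in\mathcal V(M)$ be admissible. Then the solution of $\square u=F(v)$, with the initial and boundary values in (1.1), belongs to $\mathcal U(C(\varepsilon+M^2))$.*

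**Theorem 2.2.** *There are $\mu_0>0$ and $C_0$ with the following property. If $u\in\mathcal U(\mu)$ is admissible and $\mu\le\mu_0$, then the solution of $(\square+1-uQ)v=0$, with the initial and boundary values in (1.1), belongs to $\mathcal V(C_0\varepsilon)$.*

Most of our estimates lose derivatives, and we recover these by interpolation. Call $f$ *tame of size $M$* if $|\partial^\alpha f|\lesssim Mt^{C}$ for $|\alpha|\le N-C$, with $C$ independent of $N$. Elements of $\mathcal V(M)$ and $\mathcal U(M)$ are tame of size $M$. Tameness is preserved by $\partial$, by $L$ and by products. On compact sets it gives all the bounds we need, and we shall use this without comment.

**Lemma 2.3.** *Let $w$ be a product of powers of $t$, $s$, $\langle r\rangle$ and $\omega$, and let $2\le p\le q\le\infty$. Suppose that $f$ is tame of size $M$ and that $\|wf\|_{p,s}\lesssim Ms^a$ for all $s\ge t_0$. Then*

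$$\|w\,\partial^\alpha f\|_{q,s}\lesssim Ms^{a+\eta}.$$

*Here $|\alpha|$, $|a|$ and the powers in $w$ are assumed bounded independently of $N$.*

*Proof.* Cover space-time, with bounded overlap, by cells $I\times B$. Here $I$ is a unit interval, and $B$ is either $\Omega\cap\{r<3\}$ or a unit ball in $\{r>1\}$. On the part of a cell that lies in $\mathcal C$, the weight $w$ is comparable to a constant. Taylor's formula gives, for $0<\rho\le1$ and $n=[N/2]$,

$$
\sup_{I\times B}|\partial^\alpha f|\lesssim\rho^{-|\alpha|-2}\|f\|_{L^p(I\times B)}+\rho^{n-|\alpha|}\sup_{I\times B}|\partial^{\le n}f| .
$$

Multiply by $w$ and take the $\ell^p$ norm over the $O(s^6)$ cells that meet $H_s\cap\mathcal C$. This norm controls the one we want. With $\rho=s^{-C/N}$ and $C$ large, the second term contributes $O(Ms^a)$.

In $\mathcal C$, these cells meet $H_\sigma$ only if $\sigma\approx s$, and only at points where $\sigma/t\lesssim(1+|\sigma-s|)^{-1}$. Hence the $L^p(dx\,dt)$ norm of $wf$ over their union is $O(Ms^a\log s)$. ∎

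In the next lemma, functions on $H_s$ are regarded as functions of $x$ and are extended by zero to $\mathcal K$. Let $A_1=\Omega\cap\{r\le2\}$, and let $A_\rho=\{\rho\le r\le2\rho\}$ for $\rho=2,4,8,\dots$. On $H_s$, only $O(\log s)$ of these sets meet $\mathcal C$, and on each of them $t$ is comparable to a constant.

**Lemma 2.4.** *Suppose that $f=0$ on $\partial\Omega$, $\|f\|_{2,s}\lesssim Ms^\eta$ and $\|\Lambda f\|_{2,s}\lesssim Ms^a$, where $a\ge0$. Then on $H_s$,*

$$
\|Lf\|_{2,s}\lesssim Ms^{a/2+\eta},\qquad\|t^2\bar\Delta f\|_{2,s}+\|r^2\bar\partial^2f\|_{2,s}\lesssim Ms^{a+\eta},\tag{2.8}
$$

$$
|f(x)|\lesssim\operatorname*{avg}_{B(x,\rho)}|f|+M\rho^{1/2}t^{-2}s^{a+\eta}\quad(0<\rho\le t/2),\qquad|f|\lesssim Mt^{-3/2}s^{3a/4+\eta},\tag{2.9}
$$

*and, for $|x-x'|\le t/4$,*

$$
|f(x)-f(x')|\lesssim Mt^{-3/2}s^{a+\eta}\big((|x-x'|/t)^{1/2}+\langle x\rangle^{-1}+\langle x'\rangle^{-1}\big).\tag{2.10}
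$$

*If also $|f|\lesssim Mt^{-3/2}s^{a'}$, then*

$$
\|Lf\|_{L^4(A_\rho)}\lesssim M\big(t^{-3/4}s^{(a+a')/2+\eta}+\rho^{-1/4}t^{-1/2}s^{a'}\big).\tag{2.11}
$$

*Proof.* Integration by parts gives $\|Lf\|_{2,s}^2=-\int f\Lambda f\,dx+\frac32\int f^2dx$. Together with (2.1), this bounds $Lf$ and $t^2\bar\Delta f$.

Let $A^*_\rho$ be the union of $A_\rho$ and its neighbors. Elliptic regularity and the Gagliardo–Nirenberg inequality give, after scaling,

$$
\|\bar\partial^2f\|_{L^2(A_\rho)}\lesssim\|\bar\Delta f\|_{L^2(A_\rho^*)}+\rho^{-2}\|f\|_{L^2(A_\rho^*)},
$$

$$
\|\bar\partial f\|^2_{L^4(A_\rho)}\lesssim\|f\|_{L^\infty(A_\rho)}\|\bar\partial^2f\|_{L^2(A_\rho)}+\rho^{-1/2}\|f\|^2_{L^\infty(A_\rho)} .
$$

These imply the rest of (2.8), and (2.11).

Because $f$ vanishes on $\partial\Omega$, we have $\bar\Delta|f|\ge-1_\Omega|\bar\Delta f|$ in $\mathbb R^3$. Hence

$$|f(x)|\le\operatorname*{avg}_{B(x,\rho)}|f|+C\rho^{1/2}\|\bar\Delta f\|_{L^2(B(x,\rho)\cap\Omega)}.$$

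This is the first part of (2.9). The choice $\rho=ts^{-a/2}/2$ gives the second.

For (2.10), freeze $t=t(x)$. Take a cutoff $\phi$ at scale $t$ that equals $1$ on $B(x,t/4)$ and is supported in $B(x,t/2)$. By (2.8), $g=1_\Omega\bar\Delta(\phi f)$ has $L^2$ norm $O(Mt^{-2}s^{a+\eta})$. Its Newtonian potential $f_1$ satisfies

$$|f_1|\lesssim t^{1/2}\|g\|_2,\qquad [f_1]_{C^{1/2}}\lesssim\|g\|_2 .$$

The difference $\phi f-f_1$ is harmonic in $\Omega$, tends to zero at infinity, and equals $-f_1$ on $\partial\Omega$. By the maximum principle it is $O(t^{1/2}\|g\|_2\langle r\rangle^{-1})$. This proves (2.10) for points of $\Omega$. If one of the points lies in $\mathcal K$, then (2.10) follows from (2.9). ∎

## 3. Estimates near the obstacle

Fix $\chi\in C_0^\infty(\mathbb R^3)$ with $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. Fix also a smooth $\zeta(t)$ that vanishes near $t_0$ and equals $1$ for $t\ge t_0+1$.

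**Lemma 3.1.** *The operators $\langle x\rangle^{-1}R(\lambda)\langle x\rangle^{-1}$ and $\partial_\lambda^j\,\phi R(\lambda)\phi$, for $j\le3$ and $\phi\in C_0^\infty$, have polynomially bounded $L^2$ norms in $\operatorname{Im}\lambda>0$.*

*Proof.* Let $R_0$ be the free resolvent, with kernel $e^{i\lambda|x-x'|}/4\pi|x-x'|$. By Hardy's inequality, $\langle x\rangle^{-1}R_0\langle x\rangle^{-1}$ is uniformly bounded. So is each $\phi\,\partial_\lambda^jR_0\,\phi$. We have

$$
(1-\chi)R=R_0\big(1-\chi+[\Delta,\chi]R\big),\qquad R(1-\chi)=\big(1-\chi-R[\Delta,\chi]\big)R_0 .
$$

By local elliptic estimates, the first-order operator $[\Delta,\chi]$ costs only a power of $1+|\lambda|$. The first identity and (1.3) therefore bound $\langle x\rangle^{-1}R\phi$, and transposition bounds $\phi R\langle x\rangle^{-1}$. A second use of the identity bounds $\langle x\rangle^{-1}R\langle x\rangle^{-1}$.

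Since $R'=2\lambda R^2$ and $R_0'=2\lambda R_0^2$, the two identities also give

$$
R'=2\lambda R\,\chi(2-\chi)R+\big(1-\chi-R[\Delta,\chi]\big)R_0'\big(1-\chi+[\Delta,\chi]R\big).
$$

After multiplication by $\phi$ on both sides, every resolvent here stands between compactly supported factors. Differentiating this formula gives the remaining bounds by induction on $j$. ∎

**Lemma 3.2.** *There is an $m_1$, depending only on $\mathcal K$, for which the following hold. In both parts the solution has Dirichlet boundary values, and it and $g$ vanish near $t=t_0$.*

*(a) Let $\square w=g$, with $g$ supported in $r\le2$. If $|\partial^{\le j+m_1}g|\le t^{-\theta}$, where $0\le\theta\le2$, then $|\partial^{\le j}w|\lesssim t^{-\theta}$ for $r\le6$.*

*(b) If $(\square+1)z=g$, then*

$$
\|\langle x\rangle^{-1}\partial_tz\|_{L^2(t\le T)}\lesssim\sum_{j\le m_1}\|\langle x\rangle\partial_t^jg\|_{L^2(t\le T+1)} .
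$$

*Proof.* (a) Take $\phi=1$ on $r\le8$, and take $n$ large. Then $\phi w$ is the convolution in time of $(1+\partial_t)^ng$ with

$$
U(t)=\frac1{2\pi}\int_{\operatorname{Im}\lambda=\epsilon}e^{-i\lambda t}(1-i\lambda)^{-n}\phi R(\lambda)\phi\,d\lambda .
$$

This kernel is independent of $\epsilon>0$ and vanishes for $t<0$. Integrate by parts three times, use Lemma 3.1, and let $\epsilon\to0$. This gives $\|U(t)\|\lesssim\langle t\rangle^{-3}$. Thus $w$ is $O(t^{-\theta})$ in $L^2(r\le8)$, and so are its time derivatives up to order $j+4$, if $m_1$ is large enough. Elliptic regularity and Sobolev's inequality finish the proof.

(b) Cut off $g$ between the times $T$ and $T+1$. The Fourier–Laplace transform of $z$ at $\tau$, with $\operatorname{Im}\tau=\epsilon>0$, is $R(\lambda)\hat g(\tau)$, where $\lambda^2=\tau^2-1$ and $\operatorname{Im}\lambda>0$. Apply Lemma 3.1 and Plancherel's theorem, and let $\epsilon\to0$. ∎

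Now let $u\in\mathcal U(\mu)$, with $\mu$ small. Put $P=\square+1-uQ$ and

$$
e_s(W)=\|(s/t)\partial W\|_{2,s}+\|\bar\partial W\|_{2,s}+\|W\|_{2,s}.
$$

For $W$ vanishing on $\partial\Omega$, multiply $PW$ by $\partial_tW$ and integrate between hyperboloids. The flux through $H_s$ is comparable to $e_s(W)^2$, because $|u|\le\mu/t\le\mu(s/t)^2$. By (2.5), the bulk terms involving $u$ contribute $O\big(\mu\int e_\sigma(W)^2\,d\sigma/\sigma\big)$. Gronwall's inequality then gives

$$
e_s(W)\lesssim s^{C\mu}e_{t_0}(W)+\int_{t_0}^s(s/\sigma)^{C\mu}\|PW\|_{2,\sigma}\,d\sigma .\tag{3.1}
$$

We choose $\mu_0$ after $N$, so that $C\mu\le\eta$.

The next result is what allows us to commute with operators that do not preserve the boundary condition.

**Proposition 3.3.** *Let $W$ and $Z$ be tame of size $M$, with $W=Z$ on $\partial\Omega$. Let $a\ge0$, and suppose that*

$$
\|\omega PW\|_{2,s}\lesssim Ms^{a-1/2},\qquad|Z|\lesssim Mt^{a-1/2}\quad\text{for } r\le2 .
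$$

*Then $\|W\|_{2,s}\lesssim Ms^{a+\eta}$.*

*Proof.* By Lemma 2.3 applied to $\chi Z$, we may replace $W$ by $\zeta(W-\chi Z)$ at the cost of a factor $s^\eta$. Thus we may assume that $W$ vanishes on $\partial\Omega$ and near $t=t_0$. Split

$$
PW=g_1+g_2,\qquad g_1=\chi(x/\sqrt t)\,PW .
$$

On the support of $g_2$ we have $\omega=s^{1/2}$, so $\|g_2\|_{2,s}\lesssim Ms^{a-1+\eta}$. On the support of $g_1$ we have $\omega\approx\langle r\rangle$ and $s\le t\le s+4$. Lemma 2.3 therefore gives

$$
\sum_{j\le m_1}\|\langle x\rangle\partial_t^jg_1\|_{L^2(t\le s+5)}\lesssim Ms^{a+\eta}.
$$

Let $z$ solve $(\square+1)z=g_1$ with zero initial and boundary values. By the energy identity and Lemma 3.2(b),

$$
e_s(z)^2\lesssim\iint_{t\le s+4}|g_1|\,|\partial_tz|\,dx\,dt\lesssim M^2s^{2a+\eta}.
$$

Energy estimates for $\partial_t^jz$ and elliptic regularity show that $z$ is tame of size $M$. So Lemma 2.3 yields $\|uQz\|_{2,s}\lesssim Ms^{a-1+\eta}$. Since $P(W-z)=g_2+uQz$, the result follows from (3.1). ∎

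## 4. The wave component: Proof of Theorem 2.1

Put $\mu=\varepsilon+M^2$ and $k_0=k+m_1+3$. We shall use Moser's product inequality on the slabs $J_T$:

$$
\|\partial^\alpha f\,\partial^\beta g\|_{L^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^n}+\|f\|_{H^n}\|g\|_{L^\infty},\qquad|\alpha|+|\beta|\le n.\tag{4.1}
$$

By (2.3), it gives $\|F(v)\|_{H^N(J_T)}\lesssim M^2T^{-5/4}$, which is summable over $T=t_0,t_0+1,\dots$. The energies of $\partial_t^ju$ for $j\le N$ are therefore $O(\mu^2)$. Elliptic regularity gives the second bound in (2.5), and $u$ is tame of size $\mu$.

Let $\tilde F=\square(\zeta u)$ and $F_0=(1-\chi)\tilde F$. Let $u_0$ be the forward solution of $\square u_0=F_0$ in all of $\mathbb R^3$. It too is tame of size $\mu$, and Lemma 2.3 applies to it with $\mathcal K=\emptyset$. We estimate $u_0$ first, and then the reflected part.

**The free part.** We have $|\partial^{\le k_0-1}F_0|\lesssim\mu t^{-3}1_{\mathcal C}$. The fundamental solution is positive, so the formula for radial solutions gives

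$$
|\partial^{\le k_0-1}u_0|\lesssim\frac\mu r\int_{t-r}^{t+r}\int_0^{t-r}\xi^{-2}\,d\xi'\,d\xi\lesssim\frac\mu t.\tag{4.2}
$$

Let $K=s\partial_s+2x\cdot\bar\partial+2$. By (2.2), $s\square\varphi=\partial_sK\varphi-s\bar\Delta\varphi$. Multiplying by $K\varphi$ and integrating over $\mathbb R^3$ gives the conformal energy identity

$$
\frac12\frac d{ds}\Big(\|K\varphi\|_{2,s}^2+s^2\|\bar\partial\varphi\|_{2,s}^2\Big)=\int s\,\square\varphi\,K\varphi\,dx.\tag{4.3}
$$

Take $\varphi=u_0$. Since $\|F_0\|_{2,s}\lesssim\mu s^{-3/2}$, we obtain

$$\|Ku_0\|_{2,s}+s\|\bar\partial u_0\|_{2,s}\lesssim\mu s^{1/2}.$$

Now $s|\bar\partial u_0|=(s/t)|Lu_0|$, and

$$
s(s/t)^2|\partial u_0|\lesssim|Ku_0|+s|\bar\partial u_0|+(s/t)|u_0| .
$$

In view of (4.2), $u_0$ satisfies (2.6), up to a constant.

Next take $\varphi=L_ju_0$. By (2.3), (2.4) and Lemma 2.3, $\|LF_0\|_{2,s}\lesssim\mu s^{-3/2+\delta+\eta}$. So (4.3) and Sobolev's inequality give

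$$
\|Lu_0\|_{6,s}+\|\bar\partial Lu_0\|_{2,s}\lesssim\mu s^{-1/2+\delta+\eta}.
$$

Hence $u_0$ satisfies (2.7).

We also need faster local decay for $\partial_t^2u_0$. By (2.11), with $a=20\delta$ and $a'=0$, we have $\|Lv\|_{4,s}\lesssim Ms^{-1/2+\eta}$. For $t\ge t_0+1$,

$$
|\Lambda F_0|\lesssim\mu t^{-1}1_{r\le2}+\sum_{|\alpha|,|\beta|\le1}\big(|\partial^\alpha v|\,|\Lambda\partial^\beta v|+|L\partial^\alpha v|\,|L\partial^\beta v|\big).
$$

Lemma 2.3 then gives $\|\Lambda F_0\|_{2,s}\lesssim\mu s^{-1+\eta}$. By the ordinary energy inequality on hyperboloids,

$$\|\Lambda u_0\|_{6,s}\lesssim\|\bar\partial\Lambda u_0\|_{2,s}\lesssim\mu s^\eta .$$

Thus $|\Lambda u_0|\lesssim\mu s^\eta$, by Lemma 2.3. For $r\le4$, (2.1) and (4.2) show that $t^2\Delta u_0=\Lambda u_0+O(\mu)$. Using the equation and Lemma 2.3 once more, we obtain

$$
|\partial^\alpha\partial_t^2u_0|\lesssim\mu t^{-2+\eta},\qquad r\le2,\quad|\alpha|\le k_0.\tag{4.4}
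$$

**The reflected part.** The function $u_1=\zeta u-(1-\chi)u_0$ vanishes on $\partial\Omega$ and satisfies

$$
\square u_1=\chi(2-\chi)\tilde F+[\square,\chi]u_0 .
$$

The right side is supported in $r\le2$. By (4.2), (4.4) and Lemma 3.2(a),

$$
|\partial^{\le k+1}u_1|\lesssim\mu t^{-1},\qquad|\partial^{\le1}\partial_t^2u_1|\lesssim\mu t^{-2+\eta},\qquad r\le6 .
$$

In particular, $|\partial^{\le k}u|\lesssim\mu/t$ for $r\le6$. This is all that (2.5)–(2.7) require in that region.

For $r\ge6$ we have $\zeta u=u_0+u_2$, where $u_2=(1-\chi)u_1$. The function $g=\square u_2$ is smooth on $\mathbb R^3$ and supported in $r\le2$. It satisfies

$$
|\partial^{\le k}g|\lesssim\mu t^{-1},\qquad|\partial_t^2g|\lesssim\mu t^{-2+\eta},\qquad|\partial_tg|\lesssim\mu t^{-3/2+\eta}.
$$

The last bound follows from the other two by interpolation on time intervals of length $\sqrt t$.

Write

$$u_2=\frac1{4\pi}\int \frac{g(t-d,z)}{d}\,dz,\qquad d=|x-z|,\qquad \nu=\frac{x-z}{d}.$$

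Since $x-t\nu=z-(t-d)\nu$, direct computation with (2.1) gives

$$
L_j\frac gd=\big(z_j-(t-d)\nu_j\big)\frac{\partial_tg}d-\frac{t\nu_jg}{d^2},
$$

$$
\Lambda\frac gd=|z-(t-d)\nu|^2\frac{\partial_t^2g}d+\Big(\frac{t-d}d+O\Big(\frac t{d^2}\Big)\Big)\partial_tg+O\Big(\frac1d\Big)g .
$$

Put $\tau=t-r$. On the support of the integrand, $d\approx r$, $t-d\approx\tau$ and $t\lesssim r\tau$. Therefore, for $r\ge6$,

$$
|\partial^{\le k}u_2|\lesssim\frac\mu{r\tau},\qquad|Lu_2|\lesssim\mu\Big(\frac{\tau^{-1/2+\eta}}r+\frac t{\tau r^2}\Big),\qquad|\Lambda u_2|\lesssim\frac{\mu\tau^\eta}r.\tag{4.5}
$$

The first bound completes the proof of (2.5).

Since $(s/t)^2\approx\tau/t$, we also have $|Lu_2|\lesssim\mu/r$ and $(s/t)^2|\partial u_2|\lesssim\mu/(tr)$. As $\|1/(tr)\|_{2,s}\lesssim s^{-1/2}$, we obtain (2.6) and the first half of (2.7).

Finally, $\omega|Lu_2|\lesssim\mu s^\eta/r$ for $r\le t/2$, and $\omega|Lu_2|\lesssim\mu s^{1/2}/t$ for $r\ge t/2$. Both bounds have $L^6$ norm $O(\mu s^\eta)$ on the stated regions. This gives the second half of (2.7). ∎

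## 5. Energy estimates for the Klein–Gordon component

We now begin the proof of Theorem 2.2. Thus $u\in\mathcal U(\mu)$ and $Pv=0$.

We first estimate high derivatives. For $n=4$ or $n=N$, let

$$
\mathcal E(t)=\sum_{j\le n}\big(\|\partial\partial_t^jv(t)\|_{L^2}^2+\|\partial_t^jv(t)\|_{L^2}^2\big)^{1/2},\qquad S_T=\|v\|_{H^{n+1}(J_T)} .
$$

Let $\beta_T=0$ if $n=4$, and let $\beta_T=\sup_{J_T}|\partial^{\le2}v|$ if $n=N$. In every term of $P\partial_t^jv=[\partial_t^j,u]Qv$, at least one derivative falls on $u$. So (2.5), together with (4.1) when $n=N$, gives

$$
\sum_{j\le n}\|P\partial_t^jv\|_{L^2(J_T)}+\|uQv\|_{H^{n-1}(J_T)}\lesssim\mu T^{-1}S_T+\mu\beta_T .
$$

The functions $\partial_t^jv$ vanish on $\partial\Omega$. The energy inequality and elliptic regularity therefore give

$$
\sup_{[T,T+1]}\mathcal E\le(1+C\mu/T)\mathcal E(T)+C\mu(T^{-1}S_T+\beta_T),
$$

$$
S_T\lesssim\sup_{[T,T+1]}\mathcal E+\mu(T^{-1}S_T+\beta_T).
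$$

For small $\mu$ we conclude that

$$
S_T\lesssim\mathcal E(T)+\mu\beta_T,\qquad\mathcal E(T+1)\le(1+C\mu/T)\mathcal E(T)+C\mu\beta_T.\tag{5.1}
$$

The case $n=4$ and Sobolev's inequality give $|\partial^{\le2}v|\lesssim\varepsilon t^{C\mu}$. The case $n=N$ then gives $S_T\lesssim\varepsilon T^2$. Hence $v$ is tame of size $\varepsilon$. Moreover, $\|v\|_{2,s}\lesssim\varepsilon s^\eta$, by (3.1).

**Proposition 5.1.** *We have $\|\Lambda v\|_{2,s}\lesssim\varepsilon s^{17\delta}$.*

*Proof.* By tameness, $\|\Lambda v\|_{2,s}\lesssim\varepsilon s^a$ for some $a\ge0$ independent of $N$. We claim that any such bound implies the same bound with $a$ replaced by

$$
\tfrac78a+2\delta+\eta.\tag{5.2}
$$

A number of repetitions that is independent of $N$ then proves the proposition.

Lemmas 2.3 and 2.4 give

$$
|\partial^{\le3}v|\lesssim\varepsilon t^{-3/2}s^{3a/4+\eta},\qquad\|\partial^{\le2}Lv\|_{2,s}\lesssim\varepsilon s^{a/2+\eta}.
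$$

Use (2.11) with $a'=3a/4+\eta$, Hölder's inequality on each $A_\rho$, and Lemma 2.3. This yields

$$
\|\partial^{\le2}Lv\|_{3,s}+\|\partial^{\le2}v\|_{3,s}\lesssim\varepsilon s^{-1/2+7a/8+\eta}.
$$

On $\partial\Omega$ we have $\Delta v=\partial_t^2v+v-uQv=0$. Consequently $\Lambda v$ agrees there with $Z=(\Lambda-t^2\Delta)v$. By (2.1),

$$
|Z|\lesssim t|\partial^{\le2}v|\lesssim\varepsilon t^{-1/2+3a/4+\eta},\qquad r\le2 .
$$

In the interior,

$$
P\Lambda v=(\Lambda u)Qv+2\sum_jL_ju\,L_jQv+u[\Lambda,Q]v .
$$

For $r\le6$, the right side is $O(t|\partial^{\le3}v|)$, by (2.5). For $r\ge6$, (2.5) and (2.7) give

$$
\begin{aligned}
\|\omega(\Lambda u)Qv\|_{2}&\lesssim s^{1/2}\|(s/t)\Lambda u\|_{2}\,\|(t/s)Qv\|_{\infty}\lesssim\varepsilon s^{-1/2+2\delta+3a/4+\eta},\\
\|\omega Lu\,LQv\|_{2}&\lesssim\|\omega Lu\|_{6}\|LQv\|_{3}\lesssim\varepsilon s^{-1/2+2\delta+7a/8+\eta},\\
\|\omega u[\Lambda,Q]v\|_{2}&\lesssim s^{-1/2}\big(\|\partial^{\le2}Lv\|_{2}+\|\partial^{\le2}v\|_{2}\big)\lesssim\varepsilon s^{-1/2+a/2+\eta},
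\end{aligned}
$$

where all norms are taken on $H_s\cap\{r\ge6\}$. Proposition 3.3, with $W=\Lambda v$, now gives (5.2). ∎

## 6. End of proof of Theorem 2.2: Sharp decay

Put $c=20\delta$ and $\kappa=1/100$. Let $f=\partial_t^jv$, with $j\le k_0+5$. By Proposition 5.1 and Lemma 2.3, Lemma 2.4 applies to $f$ and to $\partial_tf$ with $a=18\delta$. For $|\alpha|\le k_0+10$ we also have

$$
\|\partial^\alpha v\|_{2,s}+\|L\partial^\alpha v\|_{2,s}\lesssim\varepsilon s^c,\qquad|\partial^\alpha v|\lesssim\varepsilon t^{-3/2}s^c,\qquad|L\partial^\alpha v|\lesssim\varepsilon\langle r\rangle^{-1/4}t^{-1/2}s^c.\tag{6.1}
$$

The last bound comes from (2.11) and Lemma 2.3 with $w=\langle r\rangle^{1/4}t^{1/2}$. We must remove the factor $s^c$ from the middle bound.

**The region $t\ge s^{1+\kappa}$.** By (2.2), $\square f=(s/t)^2\partial_t^2f+O\big(t^{-1}(|L\partial f|+|\partial f|)\big)$. The equation therefore gives

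$$
|f|\lesssim(s/t)^2|\partial_t^2f|+t^{-1}\big(|L\partial f|+|\partial f|\big)+|\partial_t^j(uQv)|.\tag{6.2}
$$

In the present region $r\approx t$ and $(s/t)^2\le s^{-2\kappa}$. So (6.1) implies

$$
|f|\lesssim\varepsilon t^{-3/2},\qquad t\ge s^{1+\kappa}.\tag{6.3}
$$

**The equation along rays.** From now on let $j\le k_0+4$. Use the coordinates $(t,x)=sY$, so that $y=x/s$ and $\langle y\rangle=t/s$. A prime will denote the derivative $D=s^{-1}(t\partial_t+x\cdot\nabla)$ with respect to $s$ at fixed $y$. Let

$$\Sigma_s=\{\langle y\rangle\le3s^\kappa\}.$$

We write $O_2(s^{-p})$ for a function whose $L^2(dy)$ norm is $O(\varepsilon s^{-p})$ on the set where $\langle y\rangle\le 3s^\kappa$ and $sy\in\Omega$. Note that $\|s^{3/2}f\|_{L^2(dy)}=\|f\|_{2,s}$.

With $\Omega_{il}=x_i\bar\partial_l-x_l\bar\partial_i$, we have

$$
\square=D^2+3s^{-1}D-s^{-2}\Big(\Lambda-\sum_{i<l}\Omega_{il}^2\Big).
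$$

Put $w=s^{3/2}f$. By (2.8),

$$s^{3/2}(\square+1)f=w''+w+O_2(s^{-2+c}).$$

We also have $\partial_\alpha=Y_\alpha D+O(\langle y\rangle/s)L$. Applying this twice gives

$$
B^{\alpha\beta}\partial_\alpha\partial_\beta f=b(y)D^2f+O(\langle y\rangle^3/s)\,|L\partial f| .
$$

Finally, (2.6), Lemma 2.3 and (6.1) give $s^{3/2}[\partial_t^j,u]Qv=O_2(s^{-2+c+\kappa})$. Since $|u|\le\mu/t$, these three facts yield

$$
(1-bu)w''+(1-B_0u)w=O_2(s^{-2+c+4\kappa}).
$$

Put $q=\frac12(b-B_0)u$, so that $|q|+|bu|\lesssim\mu\langle y\rangle/s$. Dividing by $1-bu$, we get

$$w''+(1+q)^2w=O_2(s^{-2+c+4\kappa}).$$

By (2.6) and (6.1), $q'w$ is also $O_2(s^{-2+c+4\kappa})$. Hence $\psi=w'+i(1+q)w$ satisfies

$$
\psi'=i(1+q)\psi+O_2(s^{-2+c+4\kappa}).
$$

Now define

$$
h=t^{3/2}\big((s/t)\partial_tf+if\big),
$$

extended by zero to $\mathcal K$. Since $Df=(s/t)\partial_tf+(x/s)\cdot\bar\partial f$, we have $\psi=\langle y\rangle^{-3/2}h+O_2(s^{-1+c+\kappa})$.

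With $\Theta$ as in (1.5), we have $\Theta'=1+q$. Rays with $|y|\ge1/s$ do not meet the obstacle at parameter $s$ or later, so we may integrate along them. The set $|y|\le1/s$ contributes only $O(\varepsilon s^{c-3/2})$ to the $L^2(dy)$ norm of $h$. We conclude that

$$
\big\|(e^{-i\Theta}h)(s',\cdot)-(e^{-i\Theta}h)(s,\cdot)\big\|_{L^2(\Sigma_s)}\lesssim\varepsilon s^{-9/10},\qquad s\le s'\le2s.\tag{6.4}
$$

**From $L^2$ to $L^\infty$.** By (2.10) applied to $f$ and $\partial_tf$, for $|y-y'|\le1/4$ we have

$$
|h(s,y)-h(s,y')|\lesssim\varepsilon s^c\big(|y-y'|^{1/2}+\langle sy\rangle^{-1}+\langle sy'\rangle^{-1}\big).\tag{6.5}
$$

Let $\gamma=\gamma(s)=s^{-1/5}/8$, and let $\bar h(s,y)$ be the average of $|h(s,\cdot)|$ over $B(y,\gamma(s))$. Suppose that $\langle y\rangle\le2s^\kappa$ and $s\le s'\le2s$. First change $s$ to $s'$ on a fixed ball, using (6.4). Then change the radius, using (6.5). This gives

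$$
|\bar h(s',y)-\bar h(s,y)|\lesssim\varepsilon\gamma^{-3/2}s^{-9/10}+\varepsilon s^c\big(\gamma^{1/2}+(s\gamma)^{-1}\big)\lesssim\varepsilon s^{-1/20}.
$$

Let $s_1=\max\big(t_0,(\langle y\rangle/2)^{1/\kappa}\big)$. Then $\bar h(s_1,y)\lesssim\varepsilon$. This follows from (6.1) if $s_1=t_0$, and from (6.3) for $f$ and $\partial_tf$ otherwise. Summing over dyadic intervals gives $\bar h(s,y)\lesssim\varepsilon$ for all $s\ge s_1$.

By (2.9) with $\rho=s\gamma$,

$$
t^{3/2}|f|\lesssim\bar h+\varepsilon\gamma^{1/2}s^c\lesssim\varepsilon,\qquad\langle y\rangle\le s^\kappa .
$$

Together with (6.3), this shows that $|\partial_t^jv|\lesssim\varepsilon t^{-3/2}$ everywhere, for $j\le k_0+4$.

The derivatives of $uQv$ of order at most $k_0+4$ are $O(\varepsilon t^{-2})$. Local elliptic regularity for $\Delta v=\partial_t^2v+v-uQv$, followed by Sobolev's inequality, therefore gives

$$
|\partial^{\le k_0}v|\lesssim\varepsilon t^{-3/2}.\tag{6.6}
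$$

**The remaining bounds.** By (6.6), $\beta_T\lesssim\varepsilon T^{-3/2}$ in (5.1). Hence $\|v\|_{H^{N+1}(J_T)}\lesssim\varepsilon T^{C\mu}$, and (2.3) is proved.

The second bound in (2.4) follows from Proposition 5.1. For the first, note that

$$PL_jv=(L_ju)Qv+u[L_j,Q]v .$$

By (2.5), (2.6) and (6.6),

$$
\|\omega PL_jv\|_{2,s}\lesssim\varepsilon s^{-1/2+\eta},\qquad|L_jv|\lesssim\varepsilon t^{-1/2}\quad\text{for } r\le2 .
$$

Proposition 3.3, with $W=Z=L_jv$, gives $\|Lv\|_{2,s}\lesssim\varepsilon s^\eta$. For large $N$ we have $\eta\le\delta$. This completes the proof of Theorem 2.2. ∎

## 7. Global existence: Proof of Theorem 1.1

Borel's construction gives an admissible $v^{(0)}$ that is supported in $\mathcal C\cap\{t\le t_0+1\}$, vanishes on $\partial\Omega$, and has $H^{N+1}$ norm $O(\varepsilon)$. Indeed, the terms of order above $N+1$ can be cut off so close to $t_0$ that their total norm is at most $\varepsilon$. After enlarging $C_0$, we have $v^{(0)}\in\mathcal V(C_0\varepsilon)$.

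Define successively, with the initial and boundary values in (1.1),

$$
\square u^{(n)}=F(v^{(n-1)}),\qquad(\square+1-u^{(n)}Q)v^{(n)}=0 .
$$

For small $\varepsilon$, Theorems 2.1 and 2.2 show by induction that $u^{(n)}\in\mathcal U(C\varepsilon)$ and $v^{(n)}\in\mathcal V(C_0\varepsilon)$ for all $n$.

The differences satisfy

$$
\begin{aligned}
\square(u^{(n+1)}-u^{(n)})&=F(v^{(n)})-F(v^{(n-1)}),\\
(\square+1-u^{(n+1)}Q)(v^{(n+1)}-v^{(n)})&=(u^{(n+1)}-u^{(n)})Qv^{(n)} .
\end{aligned}
$$

Let $d_n(t)$ be the $H^1\times L^2$ norm of the Cauchy data of $v^{(n+1)}-v^{(n)}$ at time $t$. On a bounded interval $[t_0,T]$, the energy inequality gives

$$d_n(t)\le C_T\int_{t_0}^td_{n-1}(t')\,dt' .$$

Thus both sequences converge in the energy norm on $[t_0,T]$. They are uniformly tame, so they also converge in $C^k$ on compact sets. The limit solves (1.1) and satisfies (1.4).

If $(\tilde u,\tilde v)$ is another $C^2$ solution, then

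$$\square(u-\tilde u)=F(v)-F(\tilde v),\qquad(\square+1-uQ)(v-\tilde v)=(u-\tilde u)Q\tilde v .$$

The energy inequality in backward cones shows that the two solutions coincide. ∎

## 8. Modified scattering: Proof of Theorem 1.2

Take $f=v$ in Section 6. The bounds (6.1), (6.2) and (6.4) hold uniformly for the iterates, so they hold for the limit, to the orders needed below.

Summing (6.4) over dyadic intervals gives a function $V$ such that

$$
\|h(s,\cdot)-Ve^{i\Theta(s,\cdot)}\|_{L^2(\Sigma_s)}\lesssim\varepsilon s^{-9/10}.\tag{8.1}
$$

Since $|h|\lesssim\varepsilon$, we have $|V|\lesssim\varepsilon$. Taking imaginary parts gives (1.6).

Suppose that $V=0$. By (8.1), the norms of $v$ and $(s/t)\partial_tv$ in $L^2(H_s\cap\{t\le s^{1+\kappa}\})$ are $O(\varepsilon s^{-9/10})$. On the rest of $H_s$ they are $O(\varepsilon s^{c-\kappa})$, by (6.1) and (6.2). Also $\|\bar\partial v\|_{2,s}\lesssim\varepsilon s^{c-1}$. Hence

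$$e_s(v)\lesssim\varepsilon s^{c-\kappa}.$$

On the other hand, the argument for (3.1), run backward, gives $e_{t_0}(v)\lesssim s^{C\varepsilon}e_s(v)$. Since $C\varepsilon<\kappa-c$, we get $e_{t_0}(v)=0$. Uniqueness for the linear equation $Pv=0$ then shows that $v\equiv0$.

Finally, let $F(v)=v^2+(\partial_tv)^2$ and $v\not\equiv0$, and fix $y\ne0$. The decomposition of Section 4 passes to the limit. By (4.5),

$$u(\sigma Y)=u_0(\sigma Y)+O(\sigma^{-2})$$

for large $\sigma$. By Huygens' principle, the part of $F_0$ in $t\le t_0+1$ contributes $O(1)$ to $\int u_0(\sigma Y)\,d\sigma$. Elsewhere $F_0\ge0$, where we take $0\le\chi\le1$.

Consider a source point $X'=s'Y'=(t',x')$, and put $p=\langle y\rangle t'-y\cdot x'$. The forward light cone from $X'$ meets the ray $\{\sigma Y\}$ at

$$
\sigma=p+(p^2-s'^2)^{1/2}\in[s',4\langle y\rangle t'] .
$$

Integrating the fundamental solution $(2\pi)^{-1}\delta(t^2-r^2)1_{t>0}$ along the ray assigns to $X'$ the weight

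$$
\frac1{4\pi(p^2-s'^2)^{1/2}}\ge\frac1{8\pi\langle y\rangle t'} .
$$

Choose $R$ so that $V\ne0$ in $L^2(|y'|\le R)$. For $|x'|\ge2$ and $t'\geq t_0+1$ we have $F_0\ge t'^{-3}|h|^2$. Also $dX'=s'^3\langle y'\rangle^{-1}ds'\,dy'$. So, with positive constants $c_1,C$ depending on $y$ and $R$,

$$
\int_{t_0}^su(\sigma Y)\,d\sigma\ge c_1\int_{t_0+1}^{s/(4\langle y\rangle\langle R\rangle)}\int_{2/s'\le|y'|\le R}|h(s',y')|^2\,dy'\,\frac{ds'}{s'}-C .
$$

By (8.1), the inner integral tends to $\|V\|^2_{L^2(|y'|\le R)}>0$. This gives the logarithmic lower bound and completes the proof. ∎
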